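# Testing for shifts between many regression curves: the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $K\ge 2$ convex regression curves at $n$ points each and ask whether all of them are horizontal and vertical shifts of one unknown curve. For curves with $s$ derivatives and curvature bounded from below, we show that the minimax $L^2$-separation rate is

$$(n\sqrt K)^{-2s/(4s+1)}+\{n\min(n,\log K)\}^{-s/2}.$$

For Gaussian errors this holds for every $K$. If $\log K\le n^{1/5}$, the same rate is attained for dependent and non-stationary errors with an unknown distribution and only two moments. Thus differences in shape of order far below $n^{-1/2}$ can be detected, although no single shift can be estimated with that precision. The test replaces each estimated shift by a signed measure, which removes the effect of the registration error without using its distribution. If the curvature bound is dropped, the rate cannot fall below $n^{-1/2}$, up to a logarithmic factor.

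## 1 Introduction

When the same response is recorded for several individuals, the regression curves often look alike but start at different times and levels. If they are exact shifts of one curve, all data can be pooled and each individual is described by two numbers. To formalize this, consider the models

$$Y_{i,k}=m_k(i/n)+e_{i,k},\qquad i=1,\dots,n,\quad k=1,\dots,K, \tag{1.1}$$

with convex functions $m_k$, and the hypothesis

$$H_0:\quad m_k(t)=m(t+c_k)+d_k\quad (t\in[0,1],\ k=1,\dots,K) \tag{1.2}$$

for some convex $m:\mathbb R\to\mathbb R$ and constants $c_k,d_k$. Shape invariant models of this kind go back to Lawton et al. (1972), and there is a large literature on fitting them [see Kneip and Gasser (1988), Härdle and Marron (1990), Gamboa et al. (2007) and Vimond (2010), among others].

The theory of testing is mostly concerned with two curves. Dette, Dhar and Wu (2019), whose paper is our starting point, test (1.2) for $K=2$ and locally stationary errors by comparing the derivatives of the inverses of $m_1'$ and $m_2'$. They obtain limit distributions under the hypothesis and under local alternatives, and Dhar and Wu (2020) treat quantile curves. For two periodic curves in Gaussian white noise, Collier (2012) determined the minimax rate up to a logarithmic factor [see also Collier and Dalalyan (2015)]. Degras et al. (2012) compare many trends, but allow only vertical shifts.

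With many curves the horizontal shifts are incidental parameters in the sense of Neyman and Scott (1948). Each can be estimated only with an error of order $n^{-1/2}$, however large $K$ is. After registration the curves therefore differ by this amount even under $H_0$. In the related problem of estimating $m$, Bigot and Gendre (2013) obtain the squared risk $n^{-1}+(nK)^{-2s/(2s+1)}$ for $K\asymp n^a$, $a<1/6$, and interpret the term $n^{-1}$ as the price of registration. This raises the question of how accurately the model can be checked when many curves are available.

Our first contribution answers this question. For strongly convex curves of smoothness $s$, the minimax separation rate is

$$\rho_{n,K}=(n\sqrt K)^{-2s/(4s+1)}+\{n\min(n,\log K)\}^{-s/2}. \tag{1.3}$$

It has three regimes.

| Number of curves | Rate | Source of the limit |
|---|---|---|
| $K\le n^{2s-3/2}(\log n)^{2s+1/2}$ | $(n\sqrt K)^{-2s/(4s+1)}$ | noise, as for known shifts |
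| from there up to $e^n$ | $(n\log K)^{-s/2}$ | the unknown shifts |
| $K\ge e^n$ | $n^{-s}$ | the design grid |

The second contribution is that the rate does not require a model for the errors. For $\log K\le n^{1/5}$, one test attains (1.3) for all error processes with bounded variances and geometrically decaying dependence. No form of stationarity is needed, and no long-run variance is estimated. We also show that the curvature bound is essential, and that the rate is unchanged if each curve has its own time scale.

There are two difficulties in the upper bound. First, the registration error has to be deconvolved, although its distribution is unknown and may differ between curves. Second, deconvolution inflates variances by a power of $K$, and this factor must not reach the leading term of the variance of the test statistic.

Several of our tools are known. Unbiased estimation of polynomials of logarithmic degree was used for non-smooth functionals by Lepski et al. (1999) and Cai and Low (2011). The resolution $(n\log K)^{-1/2}$ appears for binomial mixtures in Vinayak et al. (2019), who build on Tian et al. (2017). Bias reduction by expansions around a pilot estimate is developed in Robins et al. (2008), Zhou et al. (2021), Koltchinskii and Li (2023) and, for incidental parameters, Bonhomme et al. (2024). The link between random shifts and deconvolution was studied by Bigot and Gadat (2010). Our lower bounds combine Ingster's method [see Ingster and Suslina (2003)] with the oscillating perturbations familiar from Gaussian deconvolution [see Fan (1991)].

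Section 2 introduces the method and Section 3 states the results. Section 4 specifies the estimators. The proofs, except for that of Lemma 2.1, are in Section 5.

## 2 Methodology

Fix two even $C^\infty$ probability densities $w$ and $\psi$ whose supports are compact intervals, with $\psi>0$ on $\operatorname{supp}w$. Fix compact intervals $I\subset\operatorname{int}I'$ of positive length with $I'+\operatorname{supp}\psi\subset(0,1)$. The weight $w$ defines the window on which curves are compared. Write $f_t=f(t+\cdot)$ and

$$\langle f,g\rangle_w=\int fgw-\int fw\int gw,\qquad |f|_w^2=\langle f,f\rangle_w=\min_{d\in\mathbb R}\int (f-d)^2w .$$

The smoothed slope of $m$ is

$$g_m(t)=\int m'(t+x)\psi(x)\,dx=-\int m(y)\psi'(y-t)\,dy .$$

For an integer $s\ge2$ and constants $\kappa\ge0$, $\Lambda>0$ with $\Lambda\ge4\kappa$, let

$$\mathcal M_\kappa=\Big\{m\in H^s[0,1]:\ \sum_{j=0}^s\|m^{(j)}\|_{L^2}^2\le\Lambda^2,\ \ m''\ge\kappa,\ \ g_m\text{ has a zero in }I\Big\}.$$

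We assume $m_k\in\mathcal M_\kappa$ and call a zero $T_k\in I$ of $g_{m_k}$ a *landmark* of the $k$th curve. It is unique if $\kappa>0$. Any other fixed value of the slope could be used, because subtracting one linear function from all curves preserves (1.2) and the distances below. In particular, monotone curves are covered.

For $\mathbf t\in I^K$ define

$$V(\mathbf t)=\frac1{2K(K-1)}\sum_{k\ne l}|m_{k,t_k}-m_{l,t_l}|_w^2=\min_f\frac1{K-1}\sum_{k=1}^K|m_{k,t_k}-f|_w^2 .$$

We measure the deviation from the hypothesis by the dispersion that remains after the best alignment,

$$\Delta=\min_{\mathbf t\in I^K}V(\mathbf t)^{1/2}.$$

The dispersion after landmark registration, $V=V(T_1,\dots,T_K)$, satisfies $V\ge\Delta^2$. By the following lemma it suffices to estimate $V$.

**Lemma 2.1.** *There is a constant $C$, depending only on $w$ and $\psi$, such that*

$$|m_t-m_{t'}|_w\le C|g_m(t)-g_m(t')| \tag{2.1}$$

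*for every convex $m$, whenever both sides are defined. Consequently $V$ does not depend on the choice of landmarks, and $V=0$ under $H_0$.*

*Proof.* For $t>t'$ the function $\varphi=m_t-m_{t'}$ is non-decreasing. Its oscillation on $\operatorname{supp}w$ is therefore at most $\int\varphi'\psi/\min_{\operatorname{supp}w}\psi$, which gives (2.1). Under $H_0$ all points $T_k+c_k$ are zeros of $g_m$, so (2.1) yields $V=0$. $\square$

### 2.1 Registration by a signed measure

Consider one curve with landmark $T$. Let $\tilde T\in I$ be a pilot estimate. Let $\eta_1,\dots,\eta_r$ be estimates of $T-\tilde T$ which, given the pilot, are independent and nearly unbiased. They are constructed in Section 4. Put $U_0=1$ and

$$U_j=\binom rj^{-1}\sum_{a_1<\dots<a_j}\eta_{a_1}\cdots\eta_{a_j}.$$

Then $U_j$ estimates $(T-\tilde T)^j$, whatever the error distribution. To evaluate a function at the unknown point $T$, we smooth it, expand it around $\tilde T$, and insert the $U_j$.

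Precisely, let $Q$ be an even Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals one near zero. Write $Q_h=h^{-1}Q(\cdot/h)$. Let $\vartheta\in C_c^\infty(\operatorname{int}I')$ equal one in a neighbourhood of $I$. Define

$$\omega(t)=\vartheta(t)\sum_{j=0}^r\frac{U_j}{j!}(Q_h)^{(j)}(\tilde T-t),\qquad \nu(dt)=\omega(t)\,dt+\Big(1-\int\omega\Big)\delta_{\tilde T}(dt). \tag{2.2}$$

The signed measure $\nu$ takes the place of the point mass at an estimated landmark. Its total mass is exactly one, which will protect the leading variance term from inflation.

### 2.2 The test statistic

Let $\nu_k$ be the measure (2.2) of the $k$th curve, and let $\hat m_k^{(1)},\hat m_k^{(2)}$ be kernel estimates of $m_k$ from two further parts of the data. We define

$$S=\frac1{2K(K-1)}\sum_{k\ne l}\iint\big\langle \hat m^{(1)}_{k,t}-\hat m^{(1)}_{l,t'},\ \hat m^{(2)}_{k,t}-\hat m^{(2)}_{l,t'}\big\rangle_w\,\nu_k(dt)\,\nu_l(dt'). \tag{2.3}$$

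Let $\hat V$ be the projection of $S$ onto the interval $[0,2\Lambda^2\|w\|_\infty]$, which contains $V$. The hypothesis is rejected if

$$\hat V^{1/2}>C_*\,\rho_{n,K}. \tag{2.4}$$

## 3 Asymptotic properties

### 3.1 Error processes and basic assumptions

Fix $\sigma>0$ and $\chi\in(0,1)$, and write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. We consider two settings.

**Assumption 3.1.** The errors are independent $\mathcal N(0,\sigma^2)$ variables. The number $K\ge2$ is arbitrary.

**Assumption 3.2.**

(a) There are independent random elements $\varepsilon_{i,k}$ $(i\in\mathbb Z,\ k\le K)$ such that $e_{i,k}$ is a centred function of $(\varepsilon_{j,k})_{j\le i}$.

(b) With $e^{[0]}_{i,k}=0$ and $e_{i,k}^{[j]}=\mathbb E(e_{i,k}\mid\varepsilon_{i-j+1,k},\dots,\varepsilon_{i,k})$,

$$\|e_{i,k}-e_{i,k}^{[j]}\|_2\le\sigma\chi^j\qquad(j\ge0).$$

(c) $K\ge2$ and $\log K\le n^{1/5}$.

Under Assumption 3.2 the error law is unknown and may change arbitrarily with $i$ and $k$. Conditions (a) and (b) hold for independent locally stationary processes in the sense of Zhou and Wu (2009) with geometrically decaying dependence measures. This is the type of dependence considered by Dette, Dhar and Wu (2019).

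For fixed $\alpha\in(0,1)$, the minimax separation radius is

$$\rho^*_\kappa=\inf\Big\{\rho>0:\ \inf_\phi\Big(\sup_{H_0}\mathbb E\phi+\sup_{\Delta\ge\rho}\mathbb E(1-\phi)\Big)\le\alpha\Big\}.$$

Here $\phi$ ranges over all randomized tests. The suprema are taken over $m_1,\dots,m_K\in\mathcal M_\kappa$ and over the error laws allowed by the assumption in force. The positive constants $c,C,n_0$ below depend only on the fixed quantities introduced so far, and never on $n$ or $K$.

### 3.2 The minimax rate

**Theorem 3.1.** *Let $\kappa>0$ and let Assumption 3.1 or 3.2 hold. For $n\ge n_0$ and all $m_1,\dots,m_K\in\mathcal M_\kappa$, the estimator of Algorithm 4.1 satisfies*

$$\mathbb E\big(\hat V^{1/2}-V^{1/2}\big)^2\le C\rho_{n,K}^2 .$$

**Theorem 3.2.** *Under the same conditions,*

$$c\,\rho_{n,K}\le\rho^*_\kappa\le C\rho_{n,K}.$$

*The upper bound is attained by the test (2.4) with a sufficiently large constant $C_*$.*

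**Remark 3.1.** The first term of (1.3) is a lower bound even if all shifts are known to be zero. Hence the $K$ unknown shifts do not affect the rate as long as $K\le n^{2s-3/2}(\log n)^{2s+1/2}$. For two curves the rate is $n^{-2s/(4s+1)}$, without a logarithmic factor.

**Remark 3.2.** By Theorem 3.2, $\rho_{n,K}$ is also the minimax rate for estimating $V^{1/2}$, since a faster estimator would give a better test. Theorem 3.1 and Chebyshev's inequality provide confidence intervals of this length. They also provide tests of the relaxed hypothesis $V^{1/2}\le\Delta_0$ for any given tolerance $\Delta_0$.

### 3.3 Flat curves and different time scales

Without a lower bound on the curvature, the gain from additional curves ends much earlier.

**Theorem 3.3.** *Let $\kappa=0$, let Assumption 3.1 or 3.2 hold, and let $\log K\le n^{1/(2s+1)}$. For $n\ge n_0$,*

$$c\Big\{(n\sqrt K)^{-\frac{2s}{4s+1}}+\frac{n^{-1/2}}{(\log K)^{3/2}}\Big\}\le\rho_0^*\le C\Big\{(n\sqrt K)^{-\frac{2s}{4s+1}}+n^{-1/2}\Big\}.$$

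The bounds match for $K\le n^{1/(2s)}$. We do not know the exact logarithmic factor for larger $K$.

Finally, consider the wider hypothesis

$$H_0':\quad m_k(t)=m(a_kt+c_k)+d_k,\qquad a_k>0,$$

which involves the transformations of the SITAR model of Cole et al. (2010). For $\theta=(t,u)$ write $f_\theta(x)=f(t+ux)$. Let $I\subset\operatorname{int}I'$ now be non-degenerate compact rectangles in $\mathbb R\times(0,\infty)$, with $t+u\operatorname{supp}\psi\subset(0,1)$ for $(t,u)\in I'$. Put

$$g_m=\nabla G_m,\qquad G_m(\theta)=\int m_\theta\psi-\lambda_0\log u .$$

Here $\lambda_0=2\lambda u_0^2\int x^2\psi$, where $(t_0,u_0)$ is the centre of $I$ and $\lambda\in[\kappa,\Lambda/4]$ is fixed. Define $\mathcal M_\kappa$, $V$, $\Delta$ and $\rho^*_\kappa$ as before, with $\theta$ in place of $t$ and $H_0'$ in place of $H_0$.

**Theorem 3.4.** *Let $\kappa>0$ and let Assumption 3.1 or 3.2 hold. Then $c\rho_{n,K}\le\rho_\kappa^*\le C\rho_{n,K}$ for $n\ge n_0$ also holds for the hypothesis $H_0'$.*

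## 4 Implementation

With a large constant $C_0\ge1$ and a small constant $c_0>0$, put

$$r=2s+\lfloor c_0\min(n,\log K)\rfloor,\qquad h_0=(nr)^{-1/2},\qquad h=C_0h_0,$$

and let $q=2s$, $R_0=4q(r+2)$ and $R=R_0+qr$.

### 4.1 Splitting the data

Each curve is split into $R$ small and two large *pieces*. A piece carries a fraction $\pi$ of the information and gives an estimate $\hat\mu(\varphi)$ of $\int\varphi m$. We omit the index $k$.

Under Assumption 3.1, let $\pi_a=1/(3R)$ for small pieces and $\pi_a=1/3$ for large pieces. Generate independent standard normal vectors $\zeta_a\in\mathbb R^n$ and put

$$Y^{(a)}=Y+\sigma\Big(\pi_a^{-1/2}\zeta_a-\sum_{a'}\pi_{a'}^{1/2}\zeta_{a'}\Big).$$

These vectors are independent, with mean $\mathbb EY$ and covariance $\sigma^2\pi_a^{-1}\mathrm{Id}$. Define $\hat\mu(\varphi)=n^{-1}\sum_i\varphi(i/n)Y_i^{(a)}$ and $\tau=1/n$.

Under Assumption 3.2, first add independent $\mathcal N(0,\sigma^2)$ variables to the data. Let $\ell$ be the smallest positive integer with $\sqrt{nK}\chi^\ell\le n^{-2s}$. Cut the indices into consecutive blocks of length $\ell$, and classify the blocks by their number modulo $6R$. Discard the even classes. Of the $3R$ odd classes, $R$ form one small piece each, with $\pi=1/(6R)$. The others form two large pieces, with $\pi=1/6$. Define

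$$\hat\mu(\varphi)=\frac1{\pi n}\sum_{i\in\text{piece}}\varphi(i/n)Y_i,\qquad\tau=\frac{6R\ell}n .$$

### 4.2 The estimators

Let $\mathcal H=H^{q+1}(I')$ and $\mathcal G=\{g_m:m\in\mathcal M_\kappa\}$. Since $g_m$ is monotone, it has a zero in $I$ exactly when $g_m(\min I)\le0\le g_m(\max I)$. Thus $\mathcal M_\kappa$ is convex and compact in $L^2$, and $\mathcal G$ is convex and compact in $\mathcal H$.

Let $\kappa>0$. We have $g'\ge\kappa$ for $g\in\mathcal G$, and $\mathcal H\subset C^q(I')$. By the implicit function theorem, the zero $T(g)$ is a $C^q$ function in a neighbourhood of $\mathcal G$. Its derivatives $D^jT$, $j\le q$, are bounded on $\mathcal G$.

Let $W\in C_c^\infty(\mathbb R)$ satisfy $\int x^jW=\mathbf 1\{j=0\}$ for $0\le j<s$, and let its Fourier transform vanish to order $s$ on $2\pi\mathbb Z\setminus\{0\}$. These are the conditions of Strang and Fix (1973). Such a kernel is obtained by convolving the B-spline of order $s$ with a smooth function having suitable moments. Let $b$ be the smallest multiple of $\tau$ with

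$$b\ge\max\{(n\sqrt K)^{-2/(4s+1)},\,h\}.$$

**Algorithm 4.1.** Carry out steps (a)–(d) for each curve.

(a) From each small piece compute $\hat g(t)=-\hat\mu(\psi'(\cdot-t))$, an element of $\mathcal H$.

(b) Combine the first $R_0$ of these estimates. Under Assumption 3.1 take their mean. Under Assumption 3.2 take the one that is the centre of the smallest ball containing more than half of them [the median device of Nemirovski and Yudin (1983)]. Let $\tilde g$ be a point of $\mathcal G$ nearest to the result, and put $\tilde T=T(\tilde g)$.

(c) Label the remaining estimates $\hat g_{a,j}$ $(a\le r,\ j\le q)$. Compute

$$\eta_a=\sum_{j=1}^{q-1}\frac1{j!}D^jT(\tilde g)[\hat g_{a,1}-\tilde g,\dots,\hat g_{a,j}-\tilde g]$$

and the measure (2.2).

(d) From the two large pieces compute $\hat m^{(p)}(x)=\hat\mu(W_b(\cdot-x))$ for $p=1,2$ and $x\in J:=I'+\operatorname{supp}w$, where $W_b=b^{-1}W(\cdot/b)$.

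(e) Compute (2.3) and decide by (2.4).

The procedure uses the constants of the function class and of the error bound, and its threshold is conservative. We do not address data-driven calibration or adaptation to $s$.

## 5 Appendix: Proofs

### 5.1 Preliminaries

Throughout, $n$ is sufficiently large and $L=(r/n)^{1/2}=rh_0\le1$. The constant $C_0$ is fixed in the proof of Proposition 5.3, and $c_0$ at the end of the proof of Proposition 5.4. Generic constants do not depend on either of them before it is fixed. We have

$$n^{-1}\le\tau\le h_0 . \tag{5.1}$$

This is clear under Assumption 3.1. Under Assumption 3.2, $\ell\le Cn^{1/5}$, so

$$\tau/h_0\le Cr^{3/2}\ell n^{-1/2}\le C(2sn^{-1/5}+c_0)^{3/2}\le1$$

for small $c_0$. It follows that $b^s$ is of order $\rho_{n,K}$ once $C_0$ and $c_0$ are fixed.

**Reduction to independent pieces.** Under Assumption 3.2, replace $e_{i,k}$ by $e_{i,k}^{[\ell]}$. Conditionally on the innovations, the data with the added noise are Gaussian in both cases. Hence the replacement changes their law in total variation by at most

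$$\sigma^{-1}\mathbb E\Big\{\sum_{i,k}(e_{i,k}-e^{[\ell]}_{i,k})^2\Big\}^{1/2}\le n^{-2s}\le\rho_{n,K}^2 .$$

Since $\hat V$ and $V$ are bounded, it suffices to prove our risk bounds after the replacement. The pieces are then independent.

For $0<j<\ell$, the centred variable $e_i^{[j]}$ is independent of $e_{i-j}^{[\ell]}$. Therefore

$$|\operatorname{Cov}(e_i^{[\ell]},e_{i-j}^{[\ell]})|\le\sigma\|e_i^{[\ell]}-e_i^{[j]}\|_2\le\sigma^2\chi^j,$$

and the covariance matrix of the errors has bounded operator norm.

In both settings we obtain, for each piece and each $\varphi$ supported in $(0,1)$,

$$\mathbb E\hat\mu(\varphi)=\mathsf R(\varphi m),\qquad \operatorname{Var}\hat\mu(\varphi)\le\frac{C}{\pi n}\mathsf R(\varphi^2). \tag{5.2}$$

Here $\mathsf R(F)$ is an average, over offsets $y$ determined by the piece, of the sums $\tau\sum_{j\in\mathbb Z}F(y+j\tau)$.

**Proposition 5.1.** *For a large piece put $f=\mathbb E\hat m$ and $Z=\hat m-f$. Then*

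$$\|f-m\|_{L^2(J)}\le Cb^s,\qquad\|f\|_{H^s(J)}\le C .$$

*The covariance operator of $Z$ in $L^2(J)$ has norm at most $C/n$ and trace at most $C/(nb)$.*

**Proof.** As $b/\tau$ is an integer, Poisson summation gives $\mathsf R(W_b(\cdot-x)P)=P(x)$ for polynomials $P$ of degree less than $s$.

Let $B\subset J$ be an interval of length at most $b$, and let $B^*$ be its $Cb$-neighbourhood. Let $P$ be the Taylor polynomial of $m$ of degree $s-1$ at a point of $B$. On $B^*$ we have $|m-P|\le Cb^{s-1/2}\|m^{(s)}\|_{L^2(B^*)}$. Since $(f-P)(x)=\mathsf R(W_b(\cdot-x)(m-P))$, it follows that

$$|(f-P)^{(j)}|\le Cb^{s-j-1/2}\|m^{(s)}\|_{L^2(B^*)}\quad\text{on }B,\qquad 0\le j\le s .$$

Use $j=0$ and $j=s$, square, integrate, and sum over a partition of $J$. This proves the first two bounds.

By (5.2), $\mathbb EZ(x)^2\le C/(nb)$. For $u\in L^2(J)$, the variable $\int uZ$ is the centred version of $\hat\mu(\varphi)$, where $\varphi(y)=\int u(x)W_b(y-x)\,dx$. Since $\varphi(y)^2\le C\int u(x)^2|W_b(y-x)|\,dx$, we get $\mathsf R(\varphi^2)\le C\|u\|_{L^2}^2$. Now apply (5.2). $\square$

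Let $\mathbb E_0$ denote conditional expectation given the pilot pieces. Put $g=g_m$, $X=\|\tilde g-g\|_{\mathcal H}$ and $x=T-\tilde T$.

**Proposition 5.2.** *Let $\kappa>0$. Then $|x|\le CX$, $\|X\|_{R_0/2}\le CL$, and*

$$(\mathbb E_0\eta_a^2)^{1/2}\le C(X+L),\qquad\mathbb E_0\eta_a=x+\beta_a .$$

*The variable $\beta=\max_a|\beta_a|$ satisfies*

$$\|\beta\|_i\le C\min\{(ih_0)^s,\ ih_0\},\qquad1\le i\le r+1. \tag{5.3}$$

**Proof.** For compactly supported $F\in H^s(\mathbb R)$, Poisson summation gives $|\mathsf R(F)-\int F|\le C\tau^s\|F^{(s)}\|_{L^1}$. With (5.1) and (5.2) this shows, for every small piece,

$$\|\mathbb E\hat g-g\|_{\mathcal H}\le C\tau^s,\qquad\mathbb E\|\hat g-g\|_{\mathcal H}^2\le CL^2 .$$

Since $\mathcal G$ is bounded and convex, $X\le C$ and $|x|\le CX$. Independence and multilinearity give the bound on $\mathbb E_0\eta_a^2$. They also show that $\mathbb E_0\eta_a$ differs by $O(\tau^s)$ from the Taylor polynomial of degree $q-1$ of $T(g)-T(\tilde g)$. Hence

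$$\beta\le C(X^q+\tau^s).$$

Under Assumption 3.1, the mean in step (b) is Gaussian in $\mathcal H$ with mean squared error $O(1/n)$. Passing to a nearest point of $\mathcal G$ at most doubles the error. Thus $\|X\|_j\le C(j/n)^{1/2}$ for all $j\ge1$. This gives $\|X\|_{R_0/2}\le CL$ and $\|X^q\|_i\le C(i/n)^s\le C(ih_0)^s$.

Under Assumption 3.2, suppose that more than half of the pilot estimates lie within distance $y$ of $g$. The ball selected in step (b) then has radius at most $2y$ and contains one of them, so $X\le6y$. Consequently

$$\mathbb P(X>6y)\le2^{R_0}(CL^2/y^2)^{R_0/2}.$$

Integration yields $\|X\|_{R_0/2}\le CL$. As $q(r+1)\le R_0/2$ and $r^3\le n$, we get $\|X^q\|_i\le C(r/n)^s\le Ch_0^s$.

This proves the first bound in (5.3). The second follows because $ih_0\le2$. $\square$

### 5.2 Proof of Theorem 3.1

#### 5.2.1 Properties of the signed measure

**Proposition 5.3.** *Let $\kappa>0$ and let $C_0$ be sufficiently large.*

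(i) *The measure $\bar\nu=\mathbb E\nu$ has total variation at most $C$. There is a non-random point $T^*\in I'$ with $|T^*-T|\le Ch^s$ such that, for all $\Phi\in C^{2s}(I')$,*

$$\Big|\int\Phi\,d\bar\nu-\Phi(T^*)\Big|\le Ch^{2s}\|\Phi\|_{C^{2s}} .$$

(ii) $\displaystyle\Big\|\int\Big(1+\frac{|t-T|}L\Big)^2|\nu|(dt)\Big\|_2\le e^{Cr}$.

**Proof.** Fourier inversion and four integrations by parts give $(1+y^4)|Q^{(j)}(y)|\le C(1+j)^4$. Hence, for a constant $C_1\ge1$,

$$\int(1+|y|)^2|Q^{(j)}(y)|\,dy\le C_1^{j+1}\qquad(j\ge0). \tag{5.4}$$

(i) Let $\Psi=\vartheta\cdot(\Phi-\Phi(\tilde T))$ and $F=Q_h*\Psi$. By (2.2),

$$\int\Phi\,d\nu=\Phi(\tilde T)+\sum_{j=0}^r\frac{U_j}{j!}F^{(j)}(\tilde T).$$

Let $B_i$ be the average of the products of $i$ of the numbers $\beta_1,\dots,\beta_r$ with distinct indices. Thus $B_0=1$ and $|B_i|\le\beta^i$. Conditional independence gives

$$\mathbb E_0U_j=\sum_{i=0}^j\binom ji x^{j-i}B_i .$$

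Exchange the order of summation. The coefficient of $B_i/i!$ is the Taylor polynomial of $F^{(i)}$ of degree $r-i$ around $\tilde T$, evaluated at $T$. Summing the Taylor remainders by the binomial theorem, we obtain

$$\mathbb E_0\int\Phi\,d\nu=\Phi(\tilde T)+\sum_{i=0}^r\frac{B_i}{i!}F^{(i)}(T)+\mathcal E,\qquad|\mathcal E|\le\|F^{(r+1)}\|_\infty\frac{(|x|+\beta)^{r+1}}{(r+1)!}. \tag{5.5}$$

By (5.4),

$$\|F^{(j)}\|_\infty\le C(C_1/h)^{j-i}\|\Phi\|_{C^i},\qquad0\le i\le\min(j,2s). \tag{5.6}$$

Proposition 5.2 gives $\||x|+\beta\|_{r+1}\le Crh_0$. Using (5.3) and $i!\ge(i/e)^i$, we find a constant $C_2$, independent of $C_0$, such that

$$\Big(\frac{C_1}h\Big)^{r+1}\frac{\mathbb E(|x|+\beta)^{r+1}}{(r+1)!}\le\Big(\frac{C_2}{C_0}\Big)^{r+1},\qquad\Big(\frac{C_1}h\Big)^{i}\frac{\mathbb E\beta^i}{i!}\le\Big(\frac{C_2}{C_0}\Big)^{i}\quad(0\le i\le r), \tag{5.7}$$

and

$$\Big(\frac{C_1}h\Big)^{i-2}\frac{\mathbb E\beta^i}{i!}\le C(ih_0)^{2s}\Big(\frac{C_2}{C_0}\Big)^{i-2}\quad(2\le i\le r). \tag{5.8}$$

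For (5.8), write $\mathbb E\beta^i=\|\beta\|_i^2\|\beta\|_i^{i-2}$ and apply one of the two bounds in (5.3) to each factor. We now fix $C_0\ge2C_2$.

Formula (5.5), the bound (5.6) with $i=0$, and (5.7) give $|\int\Phi\,d\bar\nu|\le C\|\Phi\|_\infty$ for continuous $\Phi$. This is the bound on the total variation.

Next let $\|\Phi\|_{C^{2s}}\le1$. By (5.6) with $i=2s$ and (5.7), $\mathbb E|\mathcal E|\le Ch^{2s}$. By (5.6) with $i=2$ and (5.8), the terms of order two and higher in the sum in (5.5) contribute $O(h^{2s})$ in expectation. All moments of $Q$ of positive order vanish, and $\vartheta=1$ near $T$. Therefore

$$F(T)=\Phi(T)-\Phi(\tilde T)+O(h^{2s}),\qquad F'(T)=\Phi'(T)+O(h^{2s-1}).$$

Put $\gamma=\mathbb EB_1$, and note that $\mathbb E|B_1|\le Ch^s$. We have shown that

$$\int\Phi\,d\bar\nu=\Phi(T)+\gamma\Phi'(T)+O(h^{2s})=\Phi(T+\gamma)+O(h^{2s}).$$

Take $T^*=T+\gamma$.

(ii) As $h\le CL$, we have $1+|t-T|/L\le C(1+|x|/L)(1+|t-\tilde T|/h)$. By (5.4), the integral in (ii) is at most

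$$C\Big(1+\frac{|x|}L\Big)^2\sum_{j=0}^r\frac{|U_j|}{j!}\Big(\frac{C_1}h\Big)^j .$$

Conditional independence gives $(\mathbb E_0U_j^2)^{1/2}\le\{C(X+L)\}^j$. Moreover $\|X\|_{2r+4}\le CL$. Hence the $L^2$-norm of the last display is at most

$$C\sum_{j\ge0}\frac{(CL/h)^j}{j!}\le e^{Cr}. \qquad\square$$

#### 5.2.2 Bias and variance of the statistic

**Proposition 5.4.** *Let $T_1,\dots,T_K$ be arbitrary points of $I$, and let $V=V(T_1,\dots,T_K)$. Let $\nu_1,\dots,\nu_K$ be independent random signed measures on $I'$ of total mass one. Suppose that they are independent of the large pieces, and that $\nu_k$ has properties (i) and (ii) of Proposition 5.3 with $T=T_k$. If $c_0$ is sufficiently small, then*

$$\mathbb E(S-V)^2\le Cb^{2s}(V+b^{2s}).$$

**Proof.** Write $\hat m_k^{(p)}=f_k^{(p)}+Z_k^{(p)}$ as in Proposition 5.1, and put $y_k=m_{k,T_k}$.

*Smoothness of inner products.* Let $f,f^*$ lie in a bounded subset of $H^s(J)$, and extend them boundedly to $H^s(\mathbb R)$. For fixed $t'$,

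$$\langle f_t,f^*_{t'}\rangle_w=\int f(t+x)z(x)\,dx,\qquad z=w\cdot\Big(f^*_{t'}-\int f^*_{t'}w\Big).$$

Up to a reflection, this is a convolution of two functions in $H^s(\mathbb R)$. It is therefore bounded in $C^{2s}(I')$, uniformly in $t'$.

Furthermore, $\langle f_t,f^*_t\rangle_w=\langle f,M_tf^*\rangle_{L^2(J)}$. Here $M_t$ is multiplication by $w(\cdot-t)$ minus the rank-one operator $w(\cdot-t)\otimes w(\cdot-t)$. The map $t\mapsto M_t$ is smooth in operator norm.

Let $\Phi(t,t')$ be a sum of a fixed number of such inner products. Apply (i) first in $t$ and then in $t'$, using the bound on the total variation for the first remainder. This gives

$$\iint\Phi\,d\bar\nu_k\,d\bar\nu_l=\Phi(T_k^*,T_l^*)+O(h^{2s}). \tag{5.9}$$

*Bias.* By Proposition 5.1 and $h\le b$, we have $|f^{(p)}_{k,T_k^*}-y_k|_w\le Cb^s$. By independence and (5.9), the expectation of the $(k,l)$ term in (2.3) differs from $|y_k-y_l|_w^2$ by at most $Cb^s(|y_k-y_l|_w+b^s)$. Averaging gives

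$$|\mathbb ES-V|\le Cb^s(V^{1/2}+b^s). \tag{5.10}$$

Define $\hat y_k^{(p)}=\int\hat m^{(p)}_{k,t}\,\nu_k(dt)$. Apply (5.9) with $l=k$ to

$$\Phi(t,t')=\big\langle f^{(p)}_{k,t}-f^{(p)}_{k,T_k^*},\ f^{(p)}_{k,t'}-f^{(p)}_{k,T_k^*}\big\rangle_w .$$

The result is $|\mathbb E\hat y_k^{(p)}-f^{(p)}_{k,T_k^*}|_w^2\le Ch^{2s}$. Hence

$$|\mathbb E\hat y_k^{(p)}-y_k|_w\le Cb^s. \tag{5.11}$$

*Decomposition.* Put $\xi_k^{(p)}=\hat y_k^{(p)}-\mathbb E\hat y_k^{(p)}$ and $z_k^{(p)}=(K-1)^{-1}\sum_{l\ne k}\mathbb E\hat y_l^{(p)}$. Since each $\nu_k$ has mass one, expanding (2.3) gives

$$S-\mathbb ES=\frac1K\sum_k(A_k-\mathbb EA_k)-\frac1{K(K-1)}\sum_{k\ne l}\langle\xi_k^{(1)},\xi_l^{(2)}\rangle_w=:S_1-S_2,$$

where

$$A_k=\int\big\langle\hat m^{(1)}_{k,t}-z_k^{(1)},\ \hat m^{(2)}_{k,t}-z_k^{(2)}\big\rangle_w\,\nu_k(dt).$$

We will use the following consequence of (ii) and the conditional Minkowski inequality. If a real or Hilbert space valued process $\Gamma$ is independent of $\nu_k$, then

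$$\|\Gamma(t)\|_2\le\epsilon\Big(1+\frac{|t-T_k|}L\Big)^2\ \text{ on }I'\qquad\text{implies}\qquad\Big\|\int\Gamma\,d\nu_k\Big\|_2\le e^{Cr}\epsilon . \tag{5.12}$$

Put $v=n^{-1}b^{-1/2}$. As $b\ge1/n$, we have $v\le n^{-1/2}\le L$. Proposition 5.1 gives, for a non-random function $u$ and operator $M$,

$$\|\langle u,Z^{(p)}_{k,t}\rangle_w\|_2\le Cn^{-1/2}|u|_w,\qquad\|\langle Z_k^{(1)},MZ_k^{(2)}\rangle_{L^2(J)}\|_2\le Cv\|M\|. \tag{5.13}$$

For the second bound, condition on $Z_k^{(2)}$ and use first the norm and then the trace of the covariance operators.

*The term $S_1$.* Let $\delta_k=|y_k-(K-1)^{-1}\sum_{l\ne k}y_l|_w$. By Jensen's inequality, $K^{-1}\sum_k\delta_k^2\le2V$. Put $u_t^{(p)}=f^{(p)}_{k,t}-z_k^{(p)}$. By (5.11) and Proposition 5.1,

$$|u^{(p)}_{T_k}|_w\le\delta_k+Cb^s,\qquad|u_t^{(p)}-u^{(p)}_{T_k}|_w\le C|t-T_k|.$$

Using again that $\nu_k$ has mass one, write

$$A_k=\langle u^{(1)}_{T_k},u^{(2)}_{T_k}\rangle_w+\langle Z_k^{(1)},M_{T_k}Z_k^{(2)}\rangle_{L^2(J)}+\int\Gamma\,d\nu_k,$$

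where

$$\begin{aligned}\Gamma(t)={}&\langle u_t^{(1)},u_t^{(2)}\rangle_w-\langle u^{(1)}_{T_k},u^{(2)}_{T_k}\rangle_w+\langle u_t^{(1)},Z^{(2)}_{k,t}\rangle_w+\langle Z^{(1)}_{k,t},u_t^{(2)}\rangle_w\\&+\langle Z_k^{(1)},(M_t-M_{T_k})Z_k^{(2)}\rangle_{L^2(J)} .\end{aligned}$$

The first term of $A_k$ is not random. The second has $L^2$-norm at most $Cv$ and does not involve $\nu_k$. By (5.13) and $\|M_t-M_{T_k}\|\le C|t-T_k|$, the process $\Gamma$ satisfies the condition of (5.12) with $\epsilon=CL(\delta_k+b^s+L)$. The $A_k$ are independent, and $L\le e^rn^{-1/2}$. Therefore

$$\|S_1\|_2\le\frac{Cv}{\sqrt K}+e^{Cr}\Big(\frac{V^{1/2}+b^s}{\sqrt{nK}}+\frac1{n\sqrt K}\Big). \tag{5.14}$$

*The term $S_2$.* We have

$$\hat y_k^{(p)}-f^{(p)}_{k,T_k}=\int\big(f^{(p)}_{k,t}-f^{(p)}_{k,T_k}+Z^{(p)}_{k,t}\big)\,\nu_k(dt).$$

By (5.12), (5.13) and the trace bound,

$$\mathbb E\langle\xi_k^{(p)},u\rangle_w^2\le e^{Cr}n^{-1}|u|_w^2,\qquad\mathbb E|\xi_k^{(p)}|_w^2\le e^{Cr}(nb)^{-1}.$$

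Each summand of $S_2$ thus has second moment at most $e^{Cr}v^2$. Summands belonging to different unordered pairs are uncorrelated, so

$$\|S_2\|_2\le e^{Cr}v/K . \tag{5.15}$$

*Conclusion.* Choose $c_0$ so small that the factors $e^{Cr}$ in (5.14) and (5.15) are at most $CK^{1/(8s+2)}$. Since $b\ge(n\sqrt K)^{-2/(4s+1)}$,

$$\frac v{\sqrt K}\le b^{2s},\qquad\frac{K^{1/(8s+2)}}{n\sqrt K}\le b^{2s},\qquad\frac{K^{1/(8s+2)}}{\sqrt{nK}}\le b^s .$$

Hence $\|S-\mathbb ES\|_2\le Cb^s(V^{1/2}+b^s)$. Together with (5.10), this proves the proposition. $\square$

To complete the proof of Theorem 3.1, note that

$$\big(\hat V^{1/2}-V^{1/2}\big)^2\le\min\{|S-V|,\ (S-V)^2/V\}.$$

Use the first bound if $V\le b^{2s}$, and the second otherwise. Propositions 5.3 and 5.4 give

$$\mathbb E\big(\hat V^{1/2}-V^{1/2}\big)^2\le Cb^{2s}\le C\rho_{n,K}^2.\qquad\square$$

### 5.3 Proof of Theorem 3.2

Under $H_0$ we have $V=0$, and always $V^{1/2}\ge\Delta$. By Theorem 3.1 and Chebyshev's inequality, both error probabilities of the test (2.4) against $\Delta\ge2C_*\rho_{n,K}$ are at most $C/C_*^2$. This proves the upper bound.

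For the lower bound we use independent $\mathcal N(0,\sigma^2)$ errors, which are allowed in both settings. Put $\epsilon=(1-\alpha)/4$.

#### 5.3.1 A family of curves

Write $I=[t_0-2\delta,t_0+2\delta]$, and fix $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=0$ and $\int\zeta^2=1$. For $0<\lambda\le\Lambda/4$, $M\ge M_0$ and signs $\iota_j\in\{-1,1\}$, let

$$\varphi(t)=A\sum_{j\in\mathbb Z}\iota_j\zeta(Mt-j),\qquad A=c_1\min(\lambda M^{-2},M^{-s}),$$

$$m^{\pm,c}(t)=\lambda\{(t-t_0-c)^2-c^2\}\pm\varphi(t-c).$$

**Proposition 5.5.** *There are constants $c_1,M_0>0$, independent of $\lambda$ and of the signs, such that for $|c|,|c'|\le\delta$ we have $m^{\pm,c}\in\mathcal M_\lambda$ and*

$$|m^{+,c}_t-m^{-,c'}_{t'}|_w\ge A/2\qquad\text{for all }t,t' .$$

*Moreover, $m^{\pm,c}$ is convex on $\mathbb R$.*

**Proof.** The quadratic part has Sobolev norm at most $3\lambda$ and second derivative $2\lambda$. For small $c_1$, the function $\varphi$ has Sobolev norm at most $\Lambda/4$, and $|\varphi''|\le\lambda$. Also $|\varphi'|\le C\lambda/M$, so the landmark is within $C/M$ of $t_0+c$. This proves membership and convexity.

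The function $\varphi$ has a primitive bounded by $CA/M$, and $\varphi^2-A^2$ has a primitive bounded by $CA^2/M$. Integration by parts gives, uniformly in $y$,

$$\int\varphi_y^2w=A^2\{1+O(M^{-1})\},\qquad\int\varphi_y(x)x^jw(x)\,dx=O(A/M)\quad(j=0,1,2).$$

For large $M_0$, the distance in $L^2(w)$ between $\varphi_y$ and the polynomials of degree at most two is therefore at least $A/2$.

Put $y=t-c$ and $y'=t'-c'$. Up to a constant, the difference in the proposition equals

$$2\lambda(y-y')x+\varphi_y(x)+\varphi_{y'}(x).$$

Let $d$ be its seminorm. Then $\lambda|y-y'|\le C(d+A)$, and hence $|\varphi_y-\varphi_{y'}|_w\le C(d+A)/M$. It follows that $d\ge A-C(d+A)/M$. This gives $d\ge A/2$ for large $M_0$. $\square$

Suppose that each pair $(m_{2l-1},m_{2l})$, $l\le K/2$, has the form $(m^{+,c},m^{-,c'})$, where the signs $\iota_j$ and the shifts may depend on $l$. Then

$$\Delta^2\ge\frac{\lfloor K/2\rfloor}{K-1}\cdot\frac12\Big(\frac A2\Big)^2\ge\frac{A^2}{16}. \tag{5.16}$$

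#### 5.3.2 The limits due to noise and to the design

Fix a positive $\lambda\in[\kappa,\Lambda/4]$, and let

$$M=\min\big\{n,\ \lceil C_3(n\sqrt K)^{2/(4s+1)}\rceil\big\}.$$

Under the null hypothesis, let all curves equal $\lambda(t-t_0)^2$. Under the alternative, give each pair the curves $(m^{+,0},m^{-,0})$, with independent uniform signs for all pairs and all $j$. If $K$ is odd, the last curve is unchanged.

The $\chi^2$-divergence of the resulting mixture from the null distribution satisfies

$$1+\chi^2=\prod_{j=0}^{M-1}(\cosh a_j)^{\lfloor K/2\rfloor},\qquad a_j=\frac{2A^2}{\sigma^2}\sum_{i=1}^n\zeta^2\Big(\frac{Mi}n-j\Big)\le\frac{CA^2n}M .$$

If $M=n$, all $a_j$ vanish. Otherwise the product is at most

$$\exp(CKn^2M^{-4s-1})\le\exp(CC_3^{-4s-1}).$$

For large $C_3$, the total variation distance is thus at most $\epsilon$, and no test has error sum at most $\alpha$. By (5.16),

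$$\rho_\kappa^*\ge c\max\{(n\sqrt K)^{-2s/(4s+1)},\ n^{-s}\}. \tag{5.17}$$

#### 5.3.3 The limit due to the shifts

Now let $\lambda\in[\kappa,\Lambda/4]$ be any positive number, and take $\iota_j=(-1)^j$. Then $\varphi(\cdot-1/M)=-\varphi$. Put

$$\mathfrak l=\log(2K/\epsilon),\qquad v_0=\frac{\delta^2}{2\mathfrak l},\qquad M=M_0+\Big\{\mathfrak l\Big(\frac1{v_0}+\frac{4\lambda^2n}{\sigma^2}\Big)\Big\}^{1/2}.$$

Thus $M\asymp\log K+\lambda\sqrt{n\log K}$, uniformly in $\lambda$.

Draw independent shifts $c_k\sim\mathcal N(0,v_0)$. Under the first prior, $m_k=m^{+,c_k}$ for all $k$, so $H_0$ holds. Under the second, $m_k=m^{+,c_k}$ for odd $k$ and $m_k=m^{-,c_k}$ for even $k$. With probability at least $1-\epsilon$, all $|c_k|\le\delta$. On this event the curves belong to $\mathcal M_\kappa$, and (5.16) holds under the second prior.

Consider one curve with shift $c$, and put $z_i=i/n-t_0$. Its observations are

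$$Y_i=\lambda z_i^2+N_i\pm\varphi(i/n-c),\qquad N_i=-2\lambda cz_i+e_i .$$

They are a function of the vector $N$ and of the phase $c\bmod2/M$. Given $N$, the shift $c$ is normal with variance

$$v_1=\Big(\frac1{v_0}+\frac{4\lambda^2}{\sigma^2}\sum_iz_i^2\Big)^{-1}\ge\frac{\mathfrak l}{M^2}.$$

By the Fourier series of the wrapped normal density, the total variation distance between the conditional law of the phase and the uniform law is at most

$$\sum_{j\ge1}\exp(-\pi^2j^2M^2v_1/2)\le e^{-\mathfrak l}=\frac\epsilon{2K}.$$

If the phase is replaced by a uniform variable independent of $N$, both signs give the same distribution of $Y$, because changing the sign translates the phase by $1/M$.

Hence the two mixture distributions of the whole sample are within $\epsilon$ in total variation. The sum of the two maximal error probabilities of any test is at least $1-3\epsilon>\alpha$. By (5.16),

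$$\rho_\kappa^*\ge c\min(\lambda M^{-2},M^{-s}),\qquad M\asymp\log K+\lambda\sqrt{n\log K}. \tag{5.18}$$

For fixed $\lambda$ and $\log K\le n$, this gives $\rho_\kappa^*\ge c(n\log K)^{-s/2}$. Together with (5.17), the theorem follows. $\square$

### 5.4 Proof of Theorem 3.3

The bounds (5.17) and (5.18) also hold for $\kappa=0$. In (5.18) take $\lambda=\frac\Lambda4(\log K/n)^{1/2}$. Then $M\asymp\log K$. Since $(\log K)^{2s-3}\le n$, the minimum in (5.18) is of order $n^{-1/2}(\log K)^{-3/2}$. This proves the lower bound.

For the upper bound, use the pieces of Section 4 with $r=2s$. Let $\tilde T_k$ minimize $|\hat g_k|$ over $I$, where $\hat g_k$ comes from one small piece. Take $\nu_k=\delta_{\tilde T_k}$ in (2.3).

Conditionally on $\tilde{\mathbf T}=(\tilde T_1,\dots,\tilde T_K)$, Proposition 5.4 applies with $T_k=T_k^*=\tilde T_k$. As in Section 5.2,

$$\mathbb E\{\hat V^{1/2}-V(\tilde{\mathbf T})^{1/2}\}^2\le Cb^{2s}\le C\{(n\sqrt K)^{-4s/(4s+1)}+n^{-s}\}.$$

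Moreover, $|g_{m_k}(\tilde T_k)|\le2\|\hat g_k-g_{m_k}\|_\infty$, and the right side has second moment $O(1/n)$ by (5.2). For the true landmarks $T_k$, the triangle inequality and (2.1) yield

$$\mathbb E\{V(\tilde{\mathbf T})^{1/2}-V^{1/2}\}^2\le\frac1{K-1}\sum_k\mathbb E|m_{k,\tilde T_k}-m_{k,T_k}|_w^2\le\frac Cn .$$

Lemma 2.1 and Chebyshev's inequality complete the proof. $\square$

### 5.5 Proof of Theorem 3.4

We verify each step of Sections 5.1–5.3 in which the form of the transformation was used.

*The null hypothesis.* For $m\in\mathcal M_\kappa$, the Hessian of $G_m$ on $I'$ is at least $\kappa\operatorname{diag}(1,\int x^2\psi)$. The landmark is thus a strict minimizer of $G_m$. Under $H_0'$,

$$G_{m_k}(t,u)=G_m(a_kt+c_k,a_ku)+\text{const},$$

where the function $G_m$ of the template is convex on $\mathbb R\times(0,\infty)$. Every landmark therefore corresponds to the unique global minimizer of $G_m$, and $V=0$.

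*The landmark estimates.* Take $\mathcal H=H^{q+2}(I';\mathbb R^2)\subset C^q$. Estimate $g_m$ by the gradient of

$$(t,u)\mapsto\hat\mu\big(u^{-1}\psi((\cdot-t)/u)\big)-\lambda_0\log u .$$

The bounds on the bias and variance of $\hat g$ in Proposition 5.2 follow from (5.2) as before.

The set $\mathcal G$ is compact, but need not be convex. However, convex combinations of $g,\tilde g\in\mathcal G$ are gradients of uniformly strongly convex functions. They have a zero in $\operatorname{int}I'$ as soon as $X=\|g-\tilde g\|_{\mathcal H}$ is below a constant, and then Taylor's formula applies. For larger $X$, the Taylor remainder and $|x|$ are bounded, hence of order $X^q$ and $X$, respectively. Thus Proposition 5.2 holds.

*The signed measure.* In (2.2) use the product kernel $Q\otimes Q$. Let $U_j$ be the average of $\eta_{a_1}\otimes\dots\otimes\eta_{a_j}$ over distinct indices, and apply the $j$th total derivative of the kernel to it. Derivatives are symmetric multilinear forms, so (5.5) is unchanged. The bound (5.4) holds with a larger $C_1$. This gives Proposition 5.3.

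*The statistic.* Let $J$ be the union of the windows $t+u\operatorname{supp}w$, $(t,u)\in I'$. The operator $M_\theta$ is built from the weight $u^{-1}w((\cdot-t)/u)$ and is smooth in $\theta$. Also $|f_\theta-f_{\theta'}|_w\le C|\theta-\theta'|\,\|f\|_{H^s}$.

For smooth $f$, and $z\in H^s(\mathbb R)$ supported in $\operatorname{supp}w$, a partial derivative of order $j\le2s$ of $\theta\mapsto\int f_\theta z$ has the form

$$\int f^{(j)}(t+ux)\,x^iz(x)\,dx .$$

After $(j-s)_+$ integrations by parts, this is bounded by $C\|f\|_{H^s}\|z\|_{H^s}$. By density, the resulting $C^{2s}$ bound extends to all $f\in H^s$. These are the properties used in Proposition 5.4, so the upper bound follows.

*The lower bound.* Use the curves of Section 5.3 with the value of $\lambda$ from the definition of $\lambda_0$, and with $4\delta$ the width of $I$ in the $t$-direction. The landmark of $m^{\pm,c}$ is within $C/M$ of $(t_0+c,u_0)$, so it lies in $I$.

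In Proposition 5.5, the polynomial part of the difference is now, up to a constant,

$$\lambda\big[(u^2-u'^2)x^2+2\{u(y-t_0)-u'(y'-t_0)\}x\big].$$

Its seminorm is at least $c\lambda(|u-u'|+|y-y'|)$ on the compact range of the parameters. The distance of $\varphi(y+u\,\cdot)$ from the quadratic polynomials is still at least $A/2$. The same argument therefore gives the separation $A/2$. Since $H_0$ implies $H_0'$, the priors of Sections 5.3.2 and 5.3.3 apply without change. $\square$
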